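# Maximal regularity on uniformly regular manifolds by a single blow-up

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Amann's isomorphism theorem for second order parabolic initial boundary value problems on uniformly regular Riemannian manifolds. The only result about differential equations that we quote is the $L_p$ theory of the heat equation on $\mathbb R^m$. After one rescaling of the metric, all localization errors are controlled by a single elementary estimate.

## 1. The theorem

Let $(M,g)$ be a smooth $m$-dimensional Riemannian manifold. Its boundary is the disjoint union of two relatively open sets $\partial_0M$ and $\partial_1M$, either of which may be empty. Assume that $M$ has a countable atlas of charts $\kappa:U_\kappa\to Q_\kappa$, where $Q_\kappa$ is $(-1,1)^m$ or $(-1,1)^m\cap\{x^1\ge0\}$, such that:

* **(U1)** For some $r_0<1$ the sets $\kappa^{-1}(r_0Q_\kappa)$ cover $M$. No point lies in more than $N$ of the sets $U_\kappa$.
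* **(U2)** The functions $g_{jk}$, $g^{jk}$, $\partial_lg_{jk}$ and the first two derivatives of the transition maps are bounded, uniformly over the atlas.

A *uniformly regular* manifold in the sense of [A1] satisfies these conditions, with bounds on derivatives of every order.

Fix $1<p<\infty$ and $J=[0,T]$. As in [A1], $W_p^k(M)$ is the completion of $C_c^\infty(M)$ in the norm $(\sum_{j\le k}\|\nabla^ju\|_p^p)^{1/p}$, where supports may meet the boundary. For $0<\theta<1$ we set $W_p^{k+\theta}=(W_p^k,W_p^{k+1})_{\theta,p}$. For a manifold $Y$ and an interval $I$, put
$$\mathcal W^r(Y\times I)=L_p(I;W_p^r(Y))\cap W_p^{r/2}(I;L_p(Y)),$$
with the Slobodeckii norm in time. The solution and data spaces are
$$E(I)=\mathcal W^2(M\times I),$$
$$F(I)=L_p(M\times I)\times\mathcal W^{2-1/p}(\partial_0M\times I)\times\mathcal W^{1-1/p}(\partial_1M\times I).$$
For $k=1,2$ and $\phi$ of class $C^k$ in space, write $\|\phi\|_{(k)}=\|\phi\|_\infty+[\phi]_k$, where
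$$[\phi]_k=\sum_{j=1}^k\|\nabla^j\phi\|_\infty+\sup_{t\ne t'}\frac{\|\phi(t)-\phi(t')\|_\infty}{|t-t'|^{k/2}}.$$

Let $\gamma$ be the boundary trace and $\nu$ the inward unit normal. Consider
$$\mathcal Au=-\operatorname{div}(a\operatorname{grad}u)+g(\vec a,\operatorname{grad}u)+a_0u,$$
$$\mathcal B_0u=\gamma u\ \text{ on }\partial_0M,\qquad \mathcal B_1u=g\big(\nu,\gamma(a\operatorname{grad}u)\big)+b_0\gamma u\ \text{ on }\partial_1M.$$
All coefficients may depend on $t\in J$. We assume:

* **(C)** The $(1,1)$-tensor $a$ is symmetric and uniformly positive definite. The norms $\|a\|_{(1)}$ and $\|b_0\|_{(1)}$ are finite, and $\vec a,a_0\in L_\infty$.

**Theorem 1.** *Assume (U1), (U2), (C) and $p\notin\{3/2,3\}$. Let $\mathcal D$ be the space of all $(f,h_0,h_1,u_0)\in F(J)\times W_p^{2-2/p}(M)$ such that*
$$h_0(0)=\mathcal B_0u_0\ \text{ if }p>3/2,\qquad h_1(0)=\mathcal B_1(0)u_0\ \text{ if }p>3.\tag{1}$$
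*Then $\mathcal D$ is closed, and*
$$u\mapsto\big(\partial_tu+\mathcal Au,\ \mathcal B_0u,\ \mathcal B_1u,\ u(0)\big)$$
*is an isomorphism of $E(J)$ onto $\mathcal D$.*

This contains the main theorem of [A1], Theorem 3.1 there, in full. Sections 2–4 prove it. Section 5 deduces the semigroup and degenerate versions. The appendix treats the higher-regularity Supplement of [A1], which needs a correction.

### Previous work

On Euclidean domains the result is classical; see [LSU, Ch. IV] and, for general boundary value problems, [DHP]. In [A1], Amann deduces the theorem from a general result on parabolic systems that is cited but not proved there.

For manifolds without boundary he gives a proof in [A2]. It rests on a Fourier multiplier theorem for anisotropic Besov spaces and on the theory of function spaces on manifolds developed in [A4] and its predecessors. In [A3] he extends those arguments to boundary and transmission conditions. This is the closest proof that I know. These papers also treat problems not considered here. Related results are the Hölder theory of Shao and Simonett [SS] and the elliptic theory of Große and Nistor [GN].

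### What is new

The contribution is the proof, which also shows that the few derivatives in (U2) suffice. We cut $M$ into cells of size $\varepsilon$ and magnify lengths by $\varepsilon^{-2}$. The cells are small before magnification, so the coefficients are almost constant on them. They are large afterwards, so the cutoffs have small derivatives. Freezing errors, commutators and lower order terms all become operators with $O(\varepsilon)$ coefficients on fixed Euclidean spaces. This removes several steps of the usual route.

* No theory of half-space boundary problems is needed. There are three model operators, and all are inverted by the heat equation on $\mathbb R^m$.
* There is no intermediate Euclidean theorem with variable coefficients.
* There are no parameter-dependent trace estimates, no interpolation inequalities to absorb lower order terms, and no iteration over short time intervals.
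* Nothing about function spaces on manifolds is quoted. Lemma 3 supplies what is needed.

The underlying tools are classical. Pasting local inverses is the regularizer method of [LSU], and the large parameter goes back to Agmon and to Agranovich and Vishik. Reflection, dilation and half-infinite time intervals are used in the Euclidean theory in [K].

## 2. Preliminaries

Write $\mathbb R^m_+=\{x^1\ge0\}$. Besides elementary properties of Euclidean Sobolev spaces and real interpolation [T], we use three standard facts. In the first two, $I=(-\infty,S)$ with $S\in\mathbb R$.

**(F1) The heat equation** [K, Chs. 4–5]. The map $\partial_t+1-\Delta:\mathcal W^2(\mathbb R^m\times I)\to L_p(\mathbb R^m\times I)$ is an isomorphism. On the whole time axis this follows from the Marcinkiewicz multiplier theorem. It passes to $I$ because the heat kernel vanishes for $t<0$.

**(F2) Lateral traces** ([LSU, Ch. II], [G]; see also [DR, Theorem 4.1]). For $|\alpha|\le1$ the map
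$$\gamma\partial^\alpha:\mathcal W^2(\mathbb R^m_+\times I)\to\mathcal W^{2-|\alpha|-1/p}(\mathbb R^{m-1}\times I)$$
is bounded. The maps $\gamma$ and $\gamma\partial_1$ are onto.

**(F3) Time traces** ([T, §1.8], [G]). For Banach spaces $Z_1\hookrightarrow Z_0$, evaluation at $0$ maps $L_p(J;Z_1)\cap W_p^1(J;Z_0)$ boundedly onto $(Z_0,Z_1)_{1-1/p,p}$. Let $0<\theta<1$. If $\theta>1/p$, then $W_p^\theta(J;Z_0)\hookrightarrow C(J;Z_0)$. The extension by zero of $h\in W_p^\theta(J;Z_0)$ lies in $W_p^\theta((-\infty,T);Z_0)$ if $\theta<1/p$, or if $\theta>1/p$ and $h(0)=0$.

**Lemma 2 (reflection).** *For $j=0,1$ and $I=(-\infty,S)$, the map*
$$(\partial_t+1-\Delta,\ \gamma\partial_1^j):\mathcal W^2(\mathbb R^m_+\times I)\to L_p(\mathbb R^m_+\times I)\times\mathcal W^{2-j-1/p}(\mathbb R^{m-1}\times I)$$
*is an isomorphism.*

*Proof.* By (F2) it suffices to treat zero boundary data. Odd extension for $j=0$, and even extension for $j=1$, identify the kernel of $\gamma\partial_1^j$ with the functions of that parity in $\mathcal W^2(\mathbb R^m\times I)$. The isomorphism (F1) commutes with the reflection $x^1\mapsto-x^1$. ∎

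We identify functions supported in a chart with their coordinate expressions, extended by zero. The symbol $\bigoplus$ denotes an $\ell_p$-sum.

**Lemma 3 (cutting and pasting).** *Let $Y$ be an $n$-dimensional Riemannian manifold and $I$ an interval. Take countably many charts $U_i\to X_i\in\{\mathbb R^n,\mathbb R^n_+\}$ in which the metric, its inverse and its first derivatives are bounded by $K$. Let $\psi_i$ be functions on $Y\times I$, each supported in the product of a compact subset of $U_i$ with $I$. Suppose that no point lies in more than $K$ of the supports. Let $k\in\{1,2\}$ and put $\Psi=\sup_i\|\psi_i\|_{(k)}$, computed in the charts.*

*If $0\le r<k$ or $r=k=2$, then the maps*
$$C_\psi u=(\psi_iu)_i,\qquad R_\psi(v_i)_i=\sum_i\psi_iv_i$$
*between $\mathcal W^r(Y\times I)$ and $\bigoplus_i\mathcal W^r(X_i\times I)$ have norm at most $c(K,n,p,r)\Psi$.*

*Proof.* The Riemannian and Euclidean measures are comparable in each chart, and the Christoffel symbols are bounded. Also, $|\sum z_i|^p\le K^{p-1}\sum|z_i|^p$ if at most $K$ terms are nonzero. For fixed $t$ and integer $l\le k$, the product rule therefore bounds both maps between $W_p^l(Y)$ and $\bigoplus W_p^l(X_i)$ by $c\Psi$. Since $(\cdot,\cdot)_{\theta,p}$ commutes with $\ell_p$-sums, the same holds for real $l\in[0,k]$. Integration in $t$ gives the spatial part of the estimate.

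For $r=2$ the temporal part is again the product rule. For $0<r<k$, and $v=u$ or $v=v_i$, use
$$|(\psi_iv)(t)-(\psi_iv)(t')|\le2\Psi\Big(|v(t)-v(t')|+\min\{1,|t-t'|^{k/2}\}\,|v(t')|\Big).$$
At a given point of $Y$ the left side is nonzero for at most $2K$ indices. Take $p$-th powers, sum over those indices, and integrate over $Y\times I\times I$ against $|t-t'|^{-1-rp/2}$. The estimate follows because
$$\int_{\mathbb R}\min\{1,|\sigma|^{kp/2}\}\,|\sigma|^{-1-rp/2}\,d\sigma<\infty.\qquad∎$$

With a single chart on $Y=\mathbb R^{m-1}$, the lemma gives, for compactly supported $\phi$,
$$\|\phi h\|_{\mathcal W^{1-1/p}}\le c\,\|\phi\|_{(1)}\|h\|_{\mathcal W^{1-1/p}}.\tag{2}$$

**A partition of unity.** Choose $\eta,\tilde\eta\in C_c^\infty((-1,1)^m)$ with $\eta=1$ on $[-r_0,r_0]^m$ and $\tilde\eta=1$ near $\operatorname{supp}\eta$. By (U2) there is $\delta>0$ such that each $U_\kappa$ contains the $\delta$-neighbourhood of $\operatorname{supp}(\tilde\eta\circ\kappa)$. Hence a ball of radius $\delta$ meets at most $N$ of these supports. The functions
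$$\pi_\kappa=(\eta\circ\kappa)\Big(\sum_{\kappa'}(\eta\circ\kappa')^2\Big)^{-1/2}$$
are therefore smooth and satisfy $\sum\pi_\kappa^2=1$. By (U1) and (U2) they are uniformly bounded in $C^2(Q_\kappa)$.

We have $R_\pi C_\pi=1$. So the fixed-time estimates in Lemma 3 transfer two Euclidean facts to $M$:
$$(L_p(M),W_p^2(M))_{1-1/p,p}=W_p^{2-2/p}(M),\tag{3}$$
$$\mathcal B_j(0):W_p^{2-2/p}(M)\to L_p(\partial_jM)\ \text{ is bounded if }2-2/p>j+1/p.\tag{4}$$

## 3. The problem without initial values

Extend the coefficients to all $t\in\mathbb R$, continuing $a$ and $b_0$ by their endpoint values and $\vec a,a_0$ by zero. This preserves (C). Put
$$P_\lambda=(\partial_t+\lambda+\mathcal A,\ \mathcal B_0,\ \mathcal B_1).$$

**Proposition 4.** *There is $\lambda>0$ such that $P_\lambda:E(I)\to F(I)$ is an isomorphism for every $I=(-\infty,S)$.*

*Proof.* Let $0<\varepsilon\le1$ and $\lambda=\varepsilon^{-4}$. Constants, including those in $O(\cdot)$, are independent of $\varepsilon$, $S$ and all indices.

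In the coordinates $x$ of a chart $\kappa$,
$$\mathcal A=-A:\partial_x^2+\beta\cdot\partial_x+a_0,\qquad \mathcal B_1=b\cdot\gamma\partial_x+b_0\gamma,$$
where $A:\partial_x^2=A^{jk}\partial_j\partial_k$ and
$$A^{jk}=a^j_lg^{lk},\qquad b=(g^{11})^{-1/2}Ae_1.$$
The formula for $b$ comes from $\nu=(g^{11})^{-1/2}\operatorname{grad}x^1$, and we use it to define $b$ on the whole chart. By (U2) and (C), the matrix $A$ is symmetric and uniformly positive definite, and
$$\|A\|_{(1)}+\|b\|_{(1)}+\|b_0\|_{(1)}+\|\beta\|_\infty+\|a_0\|_\infty\le c.\tag{5}$$

**Step 1: cut.** Choose $\zeta,\tilde\zeta\in C_c^\infty((-1,1)^{m+1})$ with $\sum_{z\in\mathbb Z^{m+1}}\zeta(\cdot-z)^2=1$ and $\tilde\zeta=1$ near $\operatorname{supp}\zeta$. For $i=(\kappa,z)$ define
$$\chi_i=\pi_\kappa(x)\,\zeta\big((x/\varepsilon,t/\varepsilon^2)-z\big),\qquad \psi_i=\tilde\eta(x)\,\tilde\zeta\big((x/\varepsilon,t/\varepsilon^2)-z\big).$$
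Discard the indices with $\chi_i\equiv0$. Then $\sum\chi_i^2=1$ on $M\times\mathbb R$, and $\psi_i=1$ near $\operatorname{supp}\chi_i$. The supports of the $\psi_i$ are locally finite and overlap at most $2^{m+1}N$ times. Pick $q_i\in\operatorname{supp}\chi_i$. By (5),
$$|A-A(q_i)|+|b-b(q_i)|\le c\varepsilon\quad\text{on }\operatorname{supp}\chi_i.\tag{6}$$

**Step 2: magnify.** From now on, norm $E=E(I)$ and $F=F(I)$ using the metric $\varepsilon^{-4}g$ and the time $\tau=\varepsilon^{-4}t$. For each fixed $\varepsilon$ these norms are equivalent to the original ones. It therefore suffices to invert
$$P=(\partial_\tau+1+\varepsilon^4\mathcal A,\ \mathcal B_0,\ \varepsilon^2\mathcal B_1),$$
whose components are constant multiples of those of $P_\lambda$.

Write $A(q_i)=\Lambda_i\Lambda_i^\top$, with $\Lambda_i$ lower triangular with positive diagonal. Then $|\Lambda_i^{\pm1}|\le c$. For the index $i$ we use the coordinates $y$ given by
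$$x=\varepsilon^2\Lambda_iy.$$
Triangularity implies that this change preserves the half-space, and that
$$\Lambda_i^{-1}b(q_i)=g^{11}(q_i)^{-1/2}\Lambda_i^\top e_1=\omega_ie_1,\qquad c^{-1}\le\omega_i\le c.$$
In these coordinates the metric $\varepsilon^{-4}g$ has matrix $\Lambda_i^\top g(\varepsilon^2\Lambda_iy)\Lambda_i$. It satisfies the hypothesis of Lemma 3 with $K$ independent of $\varepsilon$, and so does the induced boundary metric. Moreover,
$$\chi_i=\pi_\kappa(\varepsilon^2\Lambda_iy)\,\zeta\big((\varepsilon\Lambda_iy,\varepsilon^2\tau)-z\big),$$
and similarly for $\psi_i$. Hence
$$|\partial_y^\alpha\partial_\tau^l\chi_i|+|\partial_y^\alpha\partial_\tau^l\psi_i|\le c\,\varepsilon^{|\alpha|+2l}\qquad(|\alpha|\le2,\ l\le1).\tag{7}$$

According as $U_\kappa$ misses $\partial M$, meets $\partial_0M$, or meets $\partial_1M$, let $H_i$ be
$$\partial_\tau+1-\Delta_y,\qquad(\partial_\tau+1-\Delta_y,\ \gamma),\qquad\text{or}\qquad(\partial_\tau+1-\Delta_y,\ \omega_i\gamma\partial_{y^1}).$$
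The cases are exclusive because $U_\kappa\cap\partial M$ is connected. By (F1) and Lemma 2, $H_i$ is an isomorphism between the corresponding Euclidean spaces, which we call $E_i$ and $F_i$. Up to a time translation and the factor $\omega_i$, there are only three such operators. Thus $H=\bigoplus H_i$ satisfies $\|H^{\pm1}\|\le c$.

Put $C=C_\chi$ and $R=R_\chi$, so that $RC=1$. Apply Lemma 3 on $M$, $\partial_0M$ and $\partial_1M$. It shows that $C,R,C_\psi,R_\psi$ have norm at most $c$, both between $E$ and $\bigoplus E_i$ and between $F$ and $\bigoplus F_i$.

**Step 3: estimate the error.** We claim that
$$D_i=\chi_iP-H_i\chi_i=\chi_i(P-H_i)-[H_i,\chi_i],$$
$$D_i'=P\chi_i-\chi_iH_i=(P-H_i)\chi_i+[H_i,\chi_i]$$
have norm $O(\varepsilon)$ from $E_i$ to $F_i$.

These operators contain no time derivative, their Dirichlet components vanish, and their coefficients are supported in $\operatorname{supp}\chi_i$. By (F2) and (2), it suffices to show that their interior coefficients are $O(\varepsilon)$ in $L_\infty$ and their boundary coefficients are $O(\varepsilon)$ in $\|\cdot\|_{(1)}$.

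The interior and Robin components of $[H_i,\chi_i]$ are
$$(\partial_\tau\chi_i-\Delta_y\chi_i)-2\,\partial_y\chi_i\cdot\partial_y\qquad\text{and}\qquad\omega_i(\partial_{y^1}\chi_i)\gamma.$$
Their coefficients satisfy the required bounds by (7).

The interior and Robin components of $P-H_i$ are
$$-\Lambda_i^{-1}\big(A-A(q_i)\big)\Lambda_i^{-\top}:\partial_y^2+\varepsilon^2\Lambda_i^{-1}\beta\cdot\partial_y+\varepsilon^4a_0,$$
$$\Lambda_i^{-1}\big(b-b(q_i)\big)\cdot\gamma\partial_y+\varepsilon^2b_0\gamma.$$
By (5) and (6), every coefficient $\phi$ here is $O(\varepsilon)$ on $\operatorname{supp}\chi_i$. By (5) and scaling, the boundary coefficients also satisfy $[\phi]_1\le c\varepsilon^2$ in the variables $(y,\tau)$.

The coefficients of $\chi_i(P-H_i)$ and $(P-H_i)\chi_i$ are sums of products $\phi\xi$ with $\xi=\partial_y^\alpha\chi_i$. Here $|\alpha|\le2$ in the interior and $|\alpha|\le1$ on the boundary. By (7) all these products are $O(\varepsilon)$ in $L_\infty$. On the boundary, the product rule for derivatives and for differences gives
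$$\|\phi\xi\|_{(1)}\le c\Big(\sup_{\operatorname{supp}\xi}|\phi|+[\phi]_1\Big)\|\xi\|_{(1)}\le c\varepsilon.$$
This proves the claim.

**Step 4: paste.** Put $D=\bigoplus D_i$ and $D'=\bigoplus D_i'$. Since $\psi_i=1$ near $\operatorname{supp}\chi_i$ and all sums are locally finite,
$$CP-HC=DC_\psi,\qquad PR-RH=R_\psi D'.$$
In particular, $P=(RH+R_\psi D')C$ is bounded from $E$ to $F$. The bounded operator $G=RH^{-1}C$ satisfies
$$GP=1+RH^{-1}DC_\psi,\qquad PG=1+R_\psi D'H^{-1}C.$$
Both remainders have norm at most $c\varepsilon$. For small $\varepsilon$, both $GP$ and $PG$ are therefore invertible, and hence so is $P$. ∎

## 4. Proof of Theorem 1

**Boundedness.** Reflection at $t=0$, followed by a cutoff in time, extends $E(J)$ boundedly into $E((-\infty,T))$. So $P_0:E(J)\to F(J)$ is bounded by Proposition 4. By (F3) and (3), $u\mapsto u(0)$ maps $E(J)$ boundedly onto $W_p^{2-2/p}(M)$.

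**Compatibility.** The datum $h_j$ has time regularity $\theta_j=(2-j-1/p)/2$. Our assumption on $p$ says that $\theta_j\ne1/p$. The condition on $h_j$ in (1) is imposed exactly when $\theta_j>1/p$, or equivalently $2-2/p>j+1/p$. In that case both of its sides depend continuously on the data, with values in $L_p(\partial_jM)$, by (F3) and (4). Hence $\mathcal D$ is closed.

The data of any $u\in C^1(J;W_p^2(M))$ satisfy (1). Such functions are dense in $E(J)$, by extension and mollification in time. So the data of every $u\in E(J)$ lie in $\mathcal D$.

**Uniqueness.** Take $\lambda$ from Proposition 4. If $u\in E(J)$ has zero data, then $e^{-\lambda t}u$, extended by zero, lies in $E((-\infty,T))$ and in the kernel of $P_\lambda$. Thus $u=0$.

**Existence.** Given $(f,h_0,h_1,u_0)\in\mathcal D$, choose $w\in E(J)$ with $w(0)=u_0$, and put
$$d=e^{-\lambda t}\big((f,h_0,h_1)-P_0w\big)\in F(J).$$
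Both the given data and those of $w$ satisfy (1). So the component of $d$ on $\partial_jM$ vanishes at $t=0$ whenever $\theta_j>1/p$. By (F3), the extension of $d$ by zero lies in $F((-\infty,T))$.

Solve $P_\lambda v=d$ on $(-\infty,T)$. Proposition 4 with $S=0$ shows that $v=0$ for $t<0$, and hence $v(0)=0$. Then $u=w+e^{\lambda t}v$ has the prescribed data on $J$. The open mapping theorem completes the proof. ∎

## 5. Two consequences

The first is Theorems 1.1 and 3.4 of [A1].

**Corollary 5.** *In Theorem 1, let the coefficients be independent of $t$. Let $\mathsf A$ be the restriction of $\mathcal A$ to $\{u\in W_p^2(M):\mathcal B_0u=0,\ \mathcal B_1u=0\}$. Then $-\mathsf A$ generates a strongly continuous analytic semigroup on $L_p(M)$ and has maximal $L_p$-regularity.*

*Proof.* Maximal regularity is Theorem 1 with $h_0=h_1=0$.

For $\operatorname{Re}z>0$ and $f\in L_p(M)$, solve $P_\lambda v=(e^{zt}f,0,0)$ on $(-\infty,0)$. Uniqueness gives $v(t-\sigma)=e^{-z\sigma}v(t)$ for $\sigma>0$. Hence $v=e^{zt}u$ with $(z+\lambda+\mathsf A)u=f$. Conversely, every solution $u$ of this equation yields such a $v$, so $u$ is unique. The bound on $\partial_tv$ gives $|z|\,\|u\|_p\le c\|f\|_p$. Since $\mathsf A$ is densely defined, this resolvent estimate proves the claim. ∎

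The second is the theorem on degenerate problems in [A1, §5].

**Corollary 6.** *Let $(M,g)$ be a Riemannian manifold and $\rho>0$ a smooth function. Suppose that $\hat g=\rho^{-2}g$ is uniformly regular, and that $d\log\rho$ and its covariant derivatives are bounded with respect to $\hat g$. Suppose that $\rho^{-2}a$, $\vec a$, $a_0$, $\rho^{-1}b_0$ satisfy (C) with respect to $\hat g$. Let $p\notin\{3/2,3\}$ and $\mu\in\mathbb R$. Then the conclusion of Theorem 1 holds when*
$$\rho^\mu u\qquad\text{and}\qquad(\rho^\mu f,\ \rho^\mu h_0,\ \rho^{\mu-1}h_1,\ \rho^\mu u_0)$$
*are measured in the spaces of $(M,\hat g)$.*

*Proof.* We use Amann's conformal reduction. We have
$$\operatorname{grad}_g=\rho^{-2}\operatorname{grad}_{\hat g},\qquad \operatorname{div}_gX=\operatorname{div}_{\hat g}X+mX(\log\rho),\qquad g(\nu,X)=\rho\,\hat g(\hat\nu,X).$$
Thus $(\mathcal A,\mathcal B_0,\rho^{-1}\mathcal B_1)$ satisfies (C) on $(M,\hat g)$. Conjugation by $\rho^\mu$ replaces $\partial_j$ by $\partial_j-\mu\,\partial_j\log\rho$. This changes only the lower order coefficients and preserves (C). Apply Theorem 1. ∎

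These are the weighted spaces of [A1] with weight exponent $\mu'=\mu-m/p$. The resulting exponent for $h_1$ is $\mu'-1+1/p$, which is misprinted there as $\mu'+1+1/p$.

## Appendix. Higher regularity

Nothing above depends on this appendix. The Supplement to [A1, Theorem 3.1] raises all orders by $s\in(0,1+3/p)$, $s\ne3/p$. It keeps (1) and adds one condition on $\partial_0M$.

As printed, it is false. Take $M=[0,1]$, $\partial_0M=\emptyset$, $\mathcal A=-\partial_x^2$, $b_0=0$, $p=2$ and $s=3/4$. No compatibility condition is then imposed, so $f=0$, $h_1=1$, $u_0=0$ are admissible. A solution in $\mathcal W^{11/4}$ would have $\partial_xu\in\mathcal W^{7/4}\subset C(M\times J)$. This forces both $\partial_xu(0,0)=1$ and $\partial_xu(0,0)=0$.

Our proof gives the following corrected version. I make no claim at the finitely many excluded values of $s$. Write $\mathcal C^r$ for the parabolic Hölder space $C^{r,r/2}$.

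**Theorem 7.** *Let $M$ be uniformly regular, assume (C), and let $0<s<\bar s<1+3/p$. Suppose that none of $s-j/p$, $j=0,1,2,3$, is an integer. Assume that $a,b_0\in\mathcal C^{1+\bar s}$ and $\vec a,a_0\in\mathcal C^{\bar s}$, uniformly in the charts. Then the conclusion of Theorem 1 holds with the orders of all spaces raised by $s$, and with (1) replaced by*
$$h_j(0)=\mathcal B_j(0)u_0\quad\text{if }s+2-j>3/p\qquad(j=0,1),$$
$$\partial_th_0(0)=\mathcal B_0\big(f(0)-\mathcal A(0)u_0\big)\quad\text{if }s>3/p.$$

*Proof.* We may decrease $\bar s$ to a noninteger. Say that a space has *level* $\sigma$ if its order has been raised by $\sigma$. We use the following standard Euclidean facts ([G], [A5]).

* (F2) holds at levels $2$, $4$ and $s$. The operators $\partial_t$ and $\partial_x^\alpha$, $|\alpha|\le2$, lower the order of these spaces by at most two.
* Level $s$ is obtained from levels $0$ and $4$ by the interpolation functor $(\cdot,\cdot)_{s/4,p}$.
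* Multiplication $\mathcal C^{\bar r}\times\mathcal W^r\to\mathcal W^r$ is bounded for $\bar r>r$.
* If $r$ and $r-2/p$ are nonintegers, the traces $\partial_t^lw(0)$ with $2l<r-2/p$ map $\mathcal W^r$ boundedly onto $\prod_lW_p^{r-2l-2/p}$. If all of them vanish, $w$ extends by zero to negative times in $\mathcal W^r$.

*Model operators.* Their inverses commute with tangential translations and with time delays. Take data of level $\sigma\in\{2,4\}$, and assume invertibility at level $\sigma-2$. Difference quotients show that $\partial_tv$ and the tangential derivatives of the solution $v$ of order at most two lie in $\mathcal W^\sigma$. The equation then gives $\partial_1^2v\in\mathcal W^\sigma$. Every spatial derivative of order at least three contains $\partial_1^2$ or two tangential derivatives, so $v\in\mathcal W^{\sigma+2}$. Interpolation gives invertibility at level $s$.

*Cutting and pasting.* All derivatives of the cutoffs and of the metric are now uniformly bounded, before and after magnification. The proof of Lemma 3, with the Leibniz rule for higher derivatives, therefore applies at every order. In particular, $C_\pi$ and $R_\pi$ transfer the facts about time traces to $M$ and $\partial M$.

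*Errors.* Extend the coefficients slightly beyond $J$ by higher order reflection, on an interval short enough to preserve ellipticity. Then compose with a smooth map of $\mathbb R$ into that interval which is the identity on $J$ and constant near $\pm\infty$.

In Step 3, the lower order coefficients of $P-H_i$ carry a factor $\varepsilon^2$. So they are $O(\varepsilon)$ in their respective Hölder norms. The differences $A-A(q_i)$ and $b-b(q_i)$ satisfy (6), and their seminorms of order between $1$ and $1+\bar s$ are $O(\varepsilon^2)$ by scaling. They are thus $O(\varepsilon)$ in $\mathcal C^{1+\bar s}$ on every unit cube meeting $\operatorname{supp}\chi_i$.

Since (7) now holds at every order, the coefficients of $D_i$ and $D_i'$ are $O(\varepsilon)$ in $\mathcal C^{\bar s}$ in the interior and in $\mathcal C^{1+\bar s}$ on the boundary. The multiplier bound and Step 4 give Proposition 4 at level $s$.

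*Initial values.* Boundedness, closedness, necessity of the compatibility conditions and uniqueness follow as in Section 4. For existence, choose $w\in\mathcal W^{s+2}(M\times J)$ with $w(0)=u_0$. If $s>2/p$, require also $\partial_tw(0)=f(0)-\mathcal A(0)u_0$.

Since $s<1+3/p$, the residual $d$ has only the following time traces: the value of its interior component if $s>2/p$, the value on $\partial_jM$ if $s+2-j>3/p$, and the first derivative on $\partial_0M$ if $s>3/p$. All of them vanish, by the choice of $w$ and the compatibility conditions. So $d$ extends by zero, and the existence argument of Section 4 applies. ∎
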